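# Blair's conjecture for closed contact metric manifolds of dimension at most nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blair conjectured that a contact metric of nonpositive sectional curvature is flat and three-dimensional. We prove this for all closed manifolds of dimension 3, 5, 7 and 9. In dimension three, any geodesic foliation orthogonal to a contact structure forces a closed nonpositively curved manifold to be flat. In every dimension we prove the conjecture for closed manifolds that are CR, or Einstein, or have nonpositive complex sectional curvature. We also show that its local form is false in every dimension.

## 1. Introduction

All manifolds are smooth and connected. A *contact metric manifold* is a Riemannian manifold $(M^{2n+1},g)$ with a unit vector field $V$ and an orthogonal complex structure $J$ on $\xi=V^\perp$, extended by $JV=0$, such that $\alpha=\langle V,\cdot\rangle$ satisfies
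$$d\alpha(X,Y)=2\langle JX,Y\rangle .$$
Then $\alpha$ is a contact form, $V$ is its Reeb field, and the orbits of $V$ are geodesics. Every contact form admits such a metric. The compatible metrics of [EKM] are the constant multiples of contact metrics. The 3-torus carries a flat example, with $\alpha=\cos 2z\,dx+\sin 2z\,dy$.

**Conjecture** (Blair [B2, p. 99]; see also [B3]). *Apart from the flat three-dimensional case, every contact metric manifold has some positive sectional curvature.*

The version for closed manifolds is stated by Etnyre, Komendarczyk and Massot [EKM], who proved that in dimension three a complete nonpositively curved contact metric forces universal tightness.

### Previous results

The best earlier results that I know of are these.

- In dimension at least five, a contact metric cannot be flat (Blair [B1]) or have constant negative curvature (Olszak [O]).
- On a closed manifold, a contact metric cannot have *strictly* negative curvature. This follows from work of Zeghib [Z], as Rukimbira observed [R].
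- The conjecture holds for homogeneous contact metric manifolds (Lotta [L]).
- It holds for closed 3-manifolds on which $\xi$ is not a sum of two line bundles (Krouglov [K]). Perrone [P] extended this result and also treated bicontact metric 3-manifolds.
- There is an incomplete counterexample in dimension three [K].

These results leave the closed case open in every dimension, including three.

### New results

**Theorem A.** *A closed contact metric manifold of dimension at most $9$ with $\sec\le0$ is three-dimensional and flat.*

**Theorem B.** *A Riemannian 3-manifold $M$ with $\sec\le0$ is flat in each of the following cases.*

1. *$M$ is closed and has a smooth foliation by geodesics whose orthogonal plane field is a contact structure.*
2. *$M$ is a complete contact metric manifold with at most quadratic volume growth, for instance with finite volume.*

**Theorem C.** *Let $n\ge2$. No closed contact metric manifold $M^{2n+1}$ with $\sec\le0$ satisfies any of the following conditions.*

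1. *The almost CR structure $(\xi,J)$ is integrable.*
2. *The complex sectional curvature is nonpositive.*
3. *$\int_M\operatorname{scal}\le n\int_M\operatorname{Ric}(V,V)$. This holds if $g$ is Einstein, and more generally if at each point the largest Ricci eigenvalue is at most half the smallest.*

**Theorem D.** *For every $n\ge1$, the open ball of dimension $2n+1$ carries a contact metric of strictly negative sectional curvature.*

The metrics in Theorem D are incomplete. The case $n=1$ is Krouglov's. The cases $n\ge2$ show that the conjecture needs a global hypothesis in dimensions five and higher too.

I do not settle the general closed case in dimension $11$ or more, or the general complete noncompact case.

### The idea

Harrison [H] studies a fibration of $\mathbb R^3$ by lines through the endomorphism $B=\nabla V$ of $V^\perp$. The contact condition says that the quadratic form $X\mapsto\det(X,BX)$ has nonzero trace. His key step, which builds on work of Salvai, is that global properties of the fibration determine the algebraic type of $B$. For a nondegenerate fibration, $B$ has no real eigenvalues, so this form is definite.

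We study the same endomorphism for the geodesic foliation by Reeb orbits. Nonpositive curvature forces the opposite type, pointwise for a contact metric and by an analogous global argument in Theorem B(1). The symmetric part of $B$ is nondegenerate and indefinite, and for a contact metric all eigenvalues of $B$ are real. This singles out a Lagrangian subbundle of $\xi$ on which $\langle BX,X\rangle=0$. For contact metric 3-manifolds, a splitting of this kind is the basis of [K].

The new step is to use the connection form $\beta$ of this subbundle. The Riccati equation computes $\beta(V)$, and the Gauss equation computes $d\beta$. Stokes' theorem relates the two, and the signs conflict.

## 2. Geodesic vector fields

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,U)=\langle R(X,Y)Z,U\rangle$. Thus $K(X,Y)=R(X,Y,Y,X)$ for orthonormal $X,Y$. Tensors, including $g$, are extended complex multilinearly. Nonpositive complex sectional curvature means $R(Z,W,\bar W,\bar Z)\le0$ for all complex $Z,W$.

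Let $V$ be a unit field with $\nabla_VV=0$. Put $\alpha=\langle V,\cdot\rangle$ and $\xi=V^\perp$, and define endomorphisms of $\xi$ by
$$BX=\nabla_XV,\qquad \ell X=R(X,V)V .$$
Let $S$ be the symmetric part of $B$. We have $d\alpha(X,Y)=\langle BX,Y\rangle-\langle BY,X\rangle$ on $\xi$ and $\iota_Vd\alpha=0$. So the flow of $V$ preserves $\alpha$.

A prime denotes $\nabla_V$, which preserves $\xi$. The definition of $R$ gives the Riccati equation
$$B'=-B^2-\ell .\tag{1}$$
See [Be] for earlier uses of (1) in this setting.

The projected connection on $\xi$ is $\nabla^\xi_XY=\nabla_XY+\langle BX,Y\rangle V$, where $BV=0$. On vectors in $\xi$, its curvature satisfies the Gauss equation
$$R^\xi(X,Y,Z,U)=R(X,Y,Z,U)+\langle BY,Z\rangle\langle BX,U\rangle-\langle BX,Z\rangle\langle BY,U\rangle .\tag{2}$$

## 3. Closed 3-manifolds: proof of Theorem B(1)

After passing to a double cover if necessary, the foliation is directed by a unit geodesic field $V$. Orient $\xi$ by $d\alpha$, and let $J$ be rotation by $\pi/2$. The contact condition gives
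$$B=\theta J+S,\qquad\theta>0 .$$
The function $\theta$ need not be constant.

**Lemma 1.** *We have $\det S<0$ everywhere.*

*Proof.* Insert $B^2=(\operatorname{tr}B)B-(\det B)I$ in (1) and separate the skew and symmetric parts:
$$\theta'=-(\operatorname{tr}B)\theta,\qquad S'=-(\operatorname{tr}B)S+(\det B)I-\ell .$$
Since $\det B=\theta^2+\det S$ and $\ell\le0$, the symmetric endomorphism $P=S/\theta$ satisfies
$$P'=\theta(1+\det P)I-\ell/\theta\ \ge\ \theta(1+\det P)I .$$

Suppose $P\ge0$ at some point. Then $P'>0$ there, so $P>0$ slightly later on the orbit. As long as $P>0$, we have $P'\ge(\min\theta)I$. Hence $P$ stays positive and is unbounded along the forward orbit, contradicting compactness. If $P\le0$ at some point, the same argument applies backward in time. So $P$ is nowhere semidefinite. ∎

The form $\langle SX,X\rangle$ therefore has two null lines. Its derivative along the unit circle at a null vector $u$ is $2\langle Su,Ju\rangle$. This is nonzero and has opposite signs on the two lines. The lines where it is positive form a smooth line field.

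Let $u$ be a local unit section of this line field, and set
$$v=Ju,\qquad a=\langle Bu,v\rangle,\qquad b=\langle Bv,u\rangle,\qquad\beta(X)=\langle\nabla_Xv,u\rangle .$$
The functions $a,b$ and the form $\beta$ are unchanged by $u\mapsto-u$, so they are globally defined. By construction,
$$a+b>0,\qquad a-b=2\theta>0,\qquad Bu=av,\qquad\det B=-ab .$$
In particular $a>0$.

By (2),
$$d\beta(u,v)=R^\xi(u,v,v,u)=K(\xi)-ab .$$
Differentiate $\langle Bu,u\rangle=0$ along $V$. Using (1) and $u'=-\beta(V)v$, we get
$$(a+b)\,\beta(V)=-ab-K(u,V).$$
On the other hand,
$$d(\alpha\wedge\beta)=\big[(a-b)\beta(V)-d\beta(u,v)\big]\operatorname{vol}.$$
Stokes' theorem now gives
$$\int_M\Big(K(\xi)+\frac{a-b}{a+b}\,K(u,V)\Big)=\int_M\frac{2ab^2}{a+b}.\tag{3}$$
The left integrand is nonpositive and the right one is nonnegative. Hence $K(\xi)=0$ and $b=0$, so $\det B=0$.

The trace of (1) reads
$$\operatorname{Ric}(V,V)=2\det B-\operatorname{div}\big((\operatorname{tr}B)V\big).$$
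So the nonpositive function $\operatorname{Ric}(V,V)$ has integral zero, and it vanishes. Then $\operatorname{scal}=2K(\xi)+2\operatorname{Ric}(V,V)=0$. Together with $\sec\le0$, this implies that $M$ is flat. ∎

## 4. A divergence formula in all dimensions

In this section $M^{2n+1}$ is a contact metric manifold, so $B=J+S$.

### 4.1. The Lagrangian subbundle

We first recall two standard identities [B2]:
$$SJ=-JS,\qquad J'=0 .$$
The flow preserves $d\alpha$, and $\mathcal L_Vg=2\langle S\cdot,\cdot\rangle$ on $\xi$. Hence $\mathcal L_VJ=-2SJ$. Since $J^2=-I$, this endomorphism anticommutes with $J$, which gives the first identity. The second follows from $\mathcal L_VJ=J'-BJ+JB=J'-2SJ$.

Equation (1) becomes
$$\ell=I-S^2-S' .\tag{4}$$
As $S'$ anticommutes with $J$, every unit $X\in\xi$ satisfies
$$K(X,V)+K(JX,V)=2-2|SX|^2 .\tag{5}$$

Assume $\ell\le0$. Then $S^2\ge I$. The endomorphism $SJ$ is symmetric, anticommutes with $J$, and has square $S^2$. Its positive eigenspaces therefore span a smooth subbundle $L$ of rank $n$, and $\xi=L\oplus JL$ orthogonally.

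Let $\lambda_1,\dots,\lambda_n\ge1$ be the eigenvalues of $SJ$ on $L$ at a point. Choose an orthonormal eigenbasis $u_j$ and put $v_j=Ju_j$. Then $Su_j=\lambda_jv_j$ and $Sv_j=\lambda_ju_j$, so
$$Bu_j=(\lambda_j+1)v_j,\qquad Bv_j=(\lambda_j-1)u_j .\tag{6}$$
Thus $B$ has the real eigenvalues $\pm(\lambda_j^2-1)^{1/2}$, and $\langle SX,X\rangle=0$ for all $X\in L$.

Whenever we differentiate the $u_j$, we extend them to a smooth orthonormal frame of $L$. They need to be eigenvectors only at the point in question.

### 4.2. The Hermitian connection

Put
$$A_X=\tfrac12J\nabla^\xi_XJ,\qquad D=\nabla^\xi-A .$$
Each $A_X$ is skew and anticommutes with $J$, and $A_V=0$. The connection $D$ preserves $g$ and $J$. For $X,Y,Z\in\xi$, write
$$A(X,Y,Z)=\langle A_XY,Z\rangle,\qquad T(X,Y)=A_XY-A_YX .$$
Let $|A|^2$ be the sum of the squares of the components of $A$ in a real orthonormal basis.

Split $\xi\otimes\mathbb C=\xi^{1,0}\oplus\xi^{0,1}$. Since $A_X$ exchanges types, $A(X,Y,Z)=0$ when $Y$ and $Z$ have opposite types. The equation $d(d\alpha)=0$ says that the cyclic sum of $A(X,Y,JZ)$ vanishes. It follows that $A(X,Y,Z)=0$ for vectors of pure type unless all three types agree, and that the cyclic sum of $A$ vanishes. Consequently
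$$A_{JX}=A_XJ,\qquad\langle T(X,Y),U\rangle=-A(U,X,Y).\tag{7}$$

For sections $Z,W$ of $\xi^{1,0}$, the bracket $[Z,W]$ lies in $\xi\otimes\mathbb C$, and its $(0,1)$ part is $T(Z,W)$. So $(\xi,J)$ is integrable exactly when $A=0$.

For sections $X,Y$ of $\xi$, the $\xi$-component of $[X,Y]$ is $D_XY-D_YX+T(X,Y)$. Therefore
$$R^\xi(X,Y)=\Big(R^D(X,Y)+[A_X,A_Y]\Big)+\Big((D_XA)_Y-(D_YA)_X-A_{T(X,Y)}\Big).\tag{8}$$
The first group commutes with $J$. The second is skew and anticommutes with $J$.

The next lemma is the contact analogue of an identity of Gray [G] for almost Kähler manifolds.

**Lemma 2.** *If $Z,W\in\xi^{1,0}$ are Hermitian orthonormal, then*
$$R(Z,W,\bar W,\bar Z)=1-|T(Z,W)|^2 .$$

*Proof.* Compute $R^\xi(Z,W,\bar W,\bar Z)$ from (8). The first group preserves types, so it contributes nothing. Since $D$ preserves types, the tensors $D_ZA$ and $D_WA$ vanish on triples of mixed type, and they contribute nothing either. By (7), what remains is
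$$-A(T(Z,W),\bar W,\bar Z)=-|T(Z,W)|^2 .$$
Because $S$ exchanges types, $\langle BZ,\bar Z\rangle=\langle BW,\bar W\rangle=i$ and $\langle BZ,\bar W\rangle=0$. So (2) gives $R^\xi(Z,W,\bar W,\bar Z)=R(Z,W,\bar W,\bar Z)-1$. ∎

Define a symmetric form on bivectors by $\mathcal R(X\wedge Y,Z\wedge U)=R(X,Y,U,Z)$. For a subspace $E$ with orthonormal basis $e_p$, put
$$\sigma(E)=\sum_{p<q}K(e_p,e_q).$$
For an orthogonal complex structure $\mathcal J$ on $E$, put $\omega_{\mathcal J}=\frac12\sum_pe_p\wedge\mathcal Je_p$. On $M$ we use the functions
$$\sigma=\sigma(\xi),\qquad\sigma^*=\mathcal R(\omega_J,\omega_J)=\sum_{j,k}R(u_j,v_j,v_k,u_k),\qquad w=-\frac{\sigma+\sigma^*}{2}.$$

For any orthonormal basis $u_j,\ v_j=Ju_j$ of $\xi$, let $Z_j=(u_j-iv_j)/\sqrt2$. Then
$$2Z_j\wedge Z_k=(u_j\wedge u_k-v_j\wedge v_k)-i\,(u_j\wedge v_k+v_j\wedge u_k).\tag{9}$$
For $j\ne k$, the first Bianchi identity gives
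$$\begin{aligned}4R(Z_j,Z_k,\bar Z_k,\bar Z_j)={}&K(u_j,u_k)+K(u_j,v_k)+K(v_j,u_k)+K(v_j,v_k)\\&-2R(u_j,v_j,v_k,u_k).\end{aligned}$$
The right sides, summed over $j<k$, give $\sigma-\sigma^*$. By (7), $\sum_{j<k}|T(Z_j,Z_k)|^2=|A|^2/4$. Lemma 2 therefore yields a form of Olszak's identity [O]:
$$\sigma-\sigma^*=2n(n-1)-|A|^2 .\tag{10}$$

### 4.3. The formula

Define
$$p_n(\lambda)=n-1+(\lambda^2-1)\Big(1-\frac n\lambda\Big).$$

**Proposition 3.** *Let $M^{2n+1}$ be a contact metric manifold with $\ell\le0$, and put*
$$F=w+\sum_{j=1}^np_n(\lambda_j)-n\sum_{j=1}^n\frac{K(u_j,V)}{\lambda_j}.$$
*There is a global 1-form $\beta$ such that, with $\omega=\frac12d\alpha$,*
$$d(\alpha\wedge\beta\wedge\omega^{n-1})=(n-1)!\,F\operatorname{vol}.$$
*In particular, $\int_MF=0$ if $M$ is closed.*

*Proof.* For a local orthonormal frame $u_j$ of $L$, set
$$\beta(X)=\sum_j\langle D_Xv_j,u_j\rangle .$$
This does not depend on the frame, because $L\perp JL$. The $u_j$ form a unitary frame of $(\xi,J)$, and $-i\beta$ is the trace of the connection matrix of $D$. Hence
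$$d\beta(X,Y)=\sum_k\langle R^D(X,Y)v_k,u_k\rangle .$$

*Step 1: the value of $\beta(V)$.* Differentiate $\langle Su_j,u_j\rangle=0$ along $V$. By (4),
$$1-\lambda_j^2-K(u_j,V)-2\lambda_j\langle v_j',u_j\rangle=0 .$$
Since $A_V=0$, this gives
$$2\beta(V)=\sum_j\frac{1-\lambda_j^2-K(u_j,V)}{\lambda_j}.\tag{11}$$

*Step 2: the trace of $d\beta$.* By (2) and (6),
$$\sum_{j,k}R^\xi(u_j,v_j,v_k,u_k)=\sigma^*+\sum_j(1-\lambda_j^2).$$
We compute the same sum from (8). A skew endomorphism $C$ that anticommutes with $J$ satisfies $\langle CJu,u\rangle=0$, so the second group in (8) drops out. By (7), $[A_{u_j},A_{v_j}]=2A_{u_j}^2J$. Therefore
$$\sum_{j,k}\langle[A_{u_j},A_{v_j}]v_k,u_k\rangle=2\sum_{j,k}|A_{u_j}u_k|^2=\tfrac12|A|^2 .$$
Using (10), we obtain
$$\sum_jd\beta(u_j,v_j)=\sigma^*-\tfrac12|A|^2+\sum_j(1-\lambda_j^2)=-w-n(n-1)+\sum_j(1-\lambda_j^2).\tag{12}$$
This parallels the familiar formula $\frac12(s+s^*)$ for the Hermitian scalar curvature of an almost Kähler manifold.

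*Step 3.* Since $\operatorname{vol}=\alpha\wedge\omega^n/n!$,
$$d(\alpha\wedge\beta\wedge\omega^{n-1})=(n-1)!\Big(2n\,\beta(V)-\sum_jd\beta(u_j,v_j)\Big)\operatorname{vol}.$$
Substituting (11) and (12) completes the proof. ∎

## 5. Proofs of Theorems A and C

Throughout this section, $\sec\le0$. We need lower bounds for $w$. The first comes from Berger's method of averaging holomorphic sectional curvature.

**Lemma 4.** *For any orthogonal complex structure $\mathcal J$ on a subspace $E\subset T_xM$,*
$$\sigma(E)+3\mathcal R(\omega_{\mathcal J},\omega_{\mathcal J})\le0 .$$
*In particular, $w\ge-\sigma/3\ge0$.*

*Proof.* Put $r=\mathcal R(\omega_{\mathcal J},\omega_{\mathcal J})$, and let $X$ be a standard Gaussian vector in $E$. The expectation of $R(X,\mathcal JX,\mathcal JX,X)$ is nonpositive. It equals
$$\sum_{p,q}\Big[R(e_p,\mathcal Je_p,\mathcal Je_q,e_q)+R(e_p,\mathcal Je_q,\mathcal Je_p,e_q)+R(e_p,\mathcal Je_q,\mathcal Je_q,e_p)\Big].$$
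The first sum is $4r$ and the third is $2\sigma(E)$. Call the second $m$. The Bianchi identity gives
$$4r+\sum_{p,q}R(\mathcal Je_p,\mathcal Je_q,e_p,e_q)+\sum_{p,q}R(\mathcal Je_q,e_p,\mathcal Je_p,e_q)=0 .$$
Both sums here equal $-m$; for the first, replace the basis $e_p$ by $\mathcal Je_p$. So $m=2r$, and the expectation is $2\sigma(E)+6r$. ∎

**Lemma 5.** *Let $n\ge4$. At each point there are Hermitian orthonormal $Z_1,Z_2\in\xi^{1,0}$ with $R(Z_1,Z_2,\bar Z_2,\bar Z_1)=1$. Moreover, $w\ge2$.*

*Proof.* Regard $T$ as a linear map $\Lambda^2\xi^{1,0}\to\xi^{0,1}$. Its kernel has codimension at most $n$. The Grassmannian of complex 2-planes is a projective subvariety of $\mathbb P(\Lambda^2\xi^{1,0})$ of dimension $2n-4\ge n$. By the projective dimension theorem, it meets $\mathbb P(\ker T)$. A unitary basis $Z_1,Z_2$ of a plane in the intersection satisfies the first assertion, by Lemma 2.

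Let $E\subset\xi$ be the real 4-plane spanned by the real and imaginary parts of $Z_1,Z_2$. By (9),
$$2Z_1\wedge Z_2=\omega_{\mathcal J_1}-i\,\omega_{\mathcal J_2}$$
for two orthogonal complex structures $\mathcal J_1,\mathcal J_2$ on $E$. Lemma 4 gives
$$4=\mathcal R(\omega_{\mathcal J_1},\omega_{\mathcal J_1})+\mathcal R(\omega_{\mathcal J_2},\omega_{\mathcal J_2})\le-\tfrac23\sigma(E).$$
Hence $\sigma\le\sigma(E)\le-6$, and $w\ge-\sigma/3\ge2$. ∎

### Proof of Theorem A

By Proposition 3, $\int_MF=0$. Also $F\ge w+\sum_jp_n(\lambda_j)$, with $w\ge0$ and all $\lambda_j\ge1$.

*Case $n=1$.* Here $w=-K(\xi)$ and $p_1(\lambda)=(\lambda-1)^2(\lambda+1)/\lambda$, so $F\ge0$. Thus $F=0$, which forces $K(\xi)=0$ and $\lambda_1=1$. By (5), $\operatorname{Ric}(V,V)=0$. So the scalar curvature vanishes, and $M$ is flat.

*Cases $n=2,3$.* For $\lambda\ge1$,
$$\lambda p_2(\lambda)=\lambda^3-2\lambda^2+2=\big(\lambda-\tfrac43\big)^2\big(\lambda+\tfrac23\big)+\tfrac{22}{27}>0,$$
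$$\lambda p_3(\lambda)=\lambda^3-3\lambda^2+\lambda+3=(\lambda-2)^2(\lambda+1)+(\lambda-1)>0 .$$
So $F>0$ everywhere, a contradiction.

*Case $n=4$.* We have
$$\lambda\big(p_4(\lambda)+\tfrac12\big)=\lambda^3-4\lambda^2+\tfrac52\lambda+4=\lambda\big(\lambda-\tfrac52\big)^2+\big(\lambda-\tfrac{15}8\big)^2+\tfrac{31}{64}>0 .$$
So $\sum_{j=1}^4p_4(\lambda_j)>-2$. By Lemma 5, $F>0$ everywhere, again a contradiction. ∎

For $n\ge5$, the bound $w\ge2$ no longer offsets the negative values of $p_n$. This is the only reason for the dimension restriction.

### Proof of Theorem C

**(1)** Here $A=0$, so $R^\xi(X,Y)$ commutes with $J$. For $j\ne k$, this gives
$$R^\xi(u_j,u_k,u_k,u_j)=R^\xi(u_j,u_k,v_k,v_j),\qquad R^\xi(v_j,v_k,v_k,v_j)=R^\xi(v_j,v_k,u_k,u_j).$$
By (2) and (6), these equations read
$$K(u_j,u_k)=R(u_j,u_k,v_k,v_j)+(\lambda_j+1)(\lambda_k+1),$$
$$K(v_j,v_k)=R(v_j,v_k,u_k,u_j)+(\lambda_j-1)(\lambda_k-1).$$
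The two curvature terms on the right are equal, by the symmetries of $R$. Hence
$$K(v_j,v_k)=K(u_j,u_k)-2(\lambda_j+\lambda_k)\le-2(\lambda_j+\lambda_k).$$
Summing gives $\sigma\le-2(n-1)\sum_j\lambda_j$. By (10) and $n\ge2$,
$$w=-\sigma+n(n-1)\ge n\sum_j\lambda_j .$$
Since $p_n(\lambda)+n\lambda=\lambda^2+n-2+n/\lambda>0$, we get $F>0$. This contradicts Proposition 3.

For (2) and (3), Theorem A allows us to assume $n\ge5$.

**(2)** Lemma 5 exhibits a positive complex sectional curvature.

**(3)** We have $\operatorname{scal}=2\sigma+2\operatorname{Ric}(V,V)$, and (5) gives $\operatorname{Ric}(V,V)=-2\sum_j(\lambda_j^2-1)$. The hypothesis and Lemma 4 imply
$$\int_Mw\ \ge\ \frac{n-2}3\int_M\sum_j(\lambda_j^2-1).$$
For $\lambda\ge1$,
$$p_n(\lambda)+\frac{n-2}3(\lambda^2-1)\ \ge\ n-1-\frac n3\Big(1+\frac1\lambda\Big)(\lambda-1)(3-\lambda)\ \ge\ \frac n3-1>0 .$$
So $\int_MF>0$, a contradiction.

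Finally, the stated Ricci pinching gives $\operatorname{Ric}(X,X)\le\frac12\operatorname{Ric}(V,V)$ for all unit $X$. Thus $\operatorname{scal}\le(n+1)\operatorname{Ric}(V,V)\le n\operatorname{Ric}(V,V)$, as claimed. ∎

## 6. Complete 3-manifolds: proof of Theorem B(2)

Take $n=1$ in Section 4 and drop the index $j$. The function $\lambda\ge1$ is now smooth. As in the proof of Theorem A, we have $F\ge-K(\xi)\ge0$, and it suffices to show that $F=0$.

Let $Y=\beta(v)u-\beta(u)v$, a global vector field. Since $\iota_Y\operatorname{vol}=-\alpha\wedge\beta$, Proposition 3 says that
$$\operatorname{div}Y=-F .$$

In this dimension $J$ is $\nabla^\xi$-parallel, so $R(u,v)V=(\nabla^\xi_uS)v-(\nabla^\xi_vS)u$. We also have $Su=\lambda v$, $Sv=\lambda u$, $\nabla^\xi u=-\beta v$ and $\nabla^\xi v=\beta u$. It follows that
$$\operatorname{Ric}(u,V)=v(\lambda)+2\lambda\beta(u),\qquad\operatorname{Ric}(v,V)=u(\lambda)-2\lambda\beta(v).$$
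Thus $2Y=\zeta-\eta$, where $\zeta$ is the $\xi$-component of $\nabla\log\lambda$ and
$$\eta=\lambda^{-1}\big(\operatorname{Ric}(v,V)u+\operatorname{Ric}(u,V)v\big).$$

For a unit $X\in\xi$, apply Cauchy–Schwarz to the semidefinite form $R(\cdot,JX,JX,\cdot)$. With (5), this gives
$$\operatorname{Ric}(X,V)^2\le K(\xi)\,K(JX,V)\le2(\lambda^2-1)\,|K(\xi)| .$$
Hence $|\eta|^2\le2F$.

Let $\varphi$ be a compactly supported Lipschitz function. Integration by parts gives
$$\int_M\frac{\varphi^2F}\lambda=\int_M\frac1\lambda\Big\langle\varphi\nabla\varphi-\tfrac12\varphi^2\zeta,\ \zeta-\eta\Big\rangle .$$
We use the three inequalities
$$\langle\varphi\nabla\varphi,\zeta\rangle\le|\nabla\varphi|^2+\tfrac14\varphi^2|\zeta|^2,\qquad-\langle\varphi\nabla\varphi,\eta\rangle\le2|\nabla\varphi|^2+\tfrac18\varphi^2|\eta|^2,$$
$$\tfrac12\langle\zeta,\eta\rangle\le\tfrac14|\zeta|^2+\tfrac14|\eta|^2 .$$
The terms in $|\zeta|^2$ cancel, so the inner product in the integral is at most $3|\nabla\varphi|^2+\frac34\varphi^2F$. Since $\lambda\ge1$,
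$$\int_M\frac{\varphi^2F}\lambda\le12\int_M|\nabla\varphi|^2 .$$

Let $\rho$ be the distance from a fixed point. Take $\varphi=1$ for $\rho\le r$, $\varphi=2-\log\rho/\log r$ for $r\le\rho\le r^2$, and $\varphi=0$ for $\rho\ge r^2$. Completeness makes the support compact, and quadratic volume growth gives $\int_M|\nabla\varphi|^2=O(1/\log r)$. Letting $r\to\infty$ shows that $F=0$. ∎

## 7. Local counterexamples: proof of Theorem D

Use coordinates $(x,t)$ on $\mathbb R^{2n}\times\mathbb R$. Let $J_0$ be the standard complex structure on $\mathbb R^{2n}$, and put
$$\alpha=dt+(J_0x)\cdot dx,\qquad V=\partial_t .$$
Identify $\xi=\ker\alpha$ with $\mathbb R^{2n}$ by $dx$. If $P(x,t)$ is a positive symmetric matrix with $PJ_0P=J_0$, then $\alpha^2+P\,dx\cdot dx$ is a contact metric, with $J=P^{-1}J_0$.

Fix a symmetric matrix $S_0$ with $S_0J_0=-J_0S_0$ and $S_0^2=9I$. Let
$$G(x)=I-\frac{xx^{\mathsf T}}{1+|x|^2}+(J_0x)(J_0x)^{\mathsf T}.$$
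This matrix has eigenvalue $(1+|x|^2)^{-1}$ on $x$, eigenvalue $1+|x|^2$ on $J_0x$, and eigenvalue $1$ on their orthogonal complement. So it is positive and symplectic. Substituting $|x|=\sinh r$ shows that $G\,dx\cdot dx$ is the complex hyperbolic metric in polar coordinates. Its sectional curvatures lie in $[-4,-1]$.

For $c\ge0$, let $g_c$ be the contact metric given by
$$P_c(x,t)=e^{tS_0}\,G(\sqrt c\,x)\,e^{tS_0}.$$

For $g_0$ we have $P_0=e^{2tS_0}$, so $S=S_0$ and $\mathcal L_VS=0$. Hence $S'=BS-SB=2JS$, and (4) gives $\ell=-8I-2JS$. The eigenvalues of $\ell$ are $-2$ and $-14$. So $g_0$ is negatively curved on every plane containing $V$.

At the origin, all the metrics $g_c$ equal the Euclidean metric and have the same first derivatives. If $Q(x)$ is the quadratic Taylor term of $G$, then $g_c-g_0=c\,Q(x)\,dx\cdot dx$ up to terms of order three. The curvature tensor of $g_c$ at the origin is therefore
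$$R_c=R_0+c\,\widehat R,$$
where $\widehat R$ is the curvature tensor of the product $\mathbb CH^n\times\mathbb R$.

The sectional curvature of $\widehat R$ is nonpositive, and it vanishes exactly on the planes containing $V$. The sectional curvature of $R_0$ is negative on an open neighbourhood of those planes in the Grassmannian. On the compact complement of that neighbourhood, the sectional curvature of $\widehat R$ has a negative upper bound.

So for large $c$, all sectional curvatures of $g_c$ are negative at the origin, and hence on a small ball around it. ∎

## References

[Be] T. Becker, *Geodesic vector fields, induced contact structures and tightness in dimension three*, arXiv:2403.12903.

[B1] D. E. Blair, *On the non-existence of flat contact metric structures*, Tohoku Math. J. 28 (1976), 373–379.

[B2] D. E. Blair, *Riemannian Geometry of Contact and Symplectic Manifolds*, Progress in Mathematics 203, Birkhäuser, 2002.

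[B3] D. E. Blair, *On the sign of the curvature of a contact metric manifold*, Mathematics 7 (2019).

[EKM] J. B. Etnyre, R. Komendarczyk and P. Massot, *Tightness in contact metric 3-manifolds*, Invent. Math. 188 (2012), 621–657.

[G] A. Gray, *Curvature identities for Hermitian and almost Hermitian manifolds*, Tohoku Math. J. 28 (1976).

[H] M. Harrison, *Contact structures induced by skew fibrations of $\mathbb R^3$*, arXiv:1904.00405.

[K] V. Krouglov, *A note on the conjecture of Blair in contact Riemannian geometry*, Tohoku Math. J. 64 (2012), 561–567.

[L] A. Lotta, *Non-existence of homogeneous contact metric manifolds of nonpositive curvature*, Tohoku Math. J. 62 (2010).

[O] Z. Olszak, *On contact metric manifolds*, Tohoku Math. J. 31 (1979), 247–253.

[P] D. Perrone, *On the Blair's conjecture for contact metric three-manifolds*, Tohoku Math. J. 75 (2023), 527–532.

[R] P. Rukimbira, *A characterization of flat contact metric geometry*, Houston J. Math. 24 (1998).

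[Z] A. Zeghib, *Subsystems of Anosov systems*, Amer. J. Math. 117 (1995).
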